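# Breakdown of the vortex-free Bose-Einstein condensate at arbitrarily small ellipticity of a rotating trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose-Einstein condensate in a rotating harmonic trap whose ellipticity is slowly switched on is studied analytically with the zero-temperature, two-dimensional Gross-Pitaevskii equation. Experiments and simulations find that the vortex-free elliptical cloud survives up to a critical ellipticity. We prove that this threshold disappears in the strong-coupling limit, at every rotation frequency below the trap frequency except possibly the quadrupole resonance itself. However small the final ellipticity, a perturbation of the ground state that is exponentially small in the ramp time grows until the density differs by a finite amount from every Thomas-Fermi profile. A ramp time logarithmic in the chemical potential suffices, and no thermal cloud, dissipation or breaking of the twofold symmetry is needed. The theorem concerns the breakdown that precedes vortex nucleation. The entry of the vortices is not proved.

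## I. Introduction

Quantized vortices in gaseous condensates were first made by phase imprinting [1] and by rotation [2]. They have since been stirred up with narrow laser beams [3] and with rotating magnetic traps [4]. The rotating anisotropic trap is the simplest of these settings, yet the conditions under which it disrupts the condensate are known mainly from measurements and simulations.

Hodby *et al.* [4] ramped up the trap ellipticity $\epsilon$ at a fixed rotation frequency $\Omega$. They observed vortices above a critical $\epsilon$, even when $\Omega$ was below the quadrupole frequency $\omega/\sqrt2$. Lundh, Martikainen and Suominen [5] reproduced this with the two-dimensional Gross-Pitaevskii (GP) equation and concluded that a finite temperature is not required. Their evidence is numerical and refers to one coupling strength. They also noted that the threshold below the resonance depends on the waiting time.

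The accepted explanation is hydrodynamic. The cloud follows a stationary ellipse [6], and Sinha and Castin [7] found numerically that this ellipse can be unstable to polynomial ripples in the linearized Thomas-Fermi approximation. References [8,9] compared such calculations with GP simulations. Rigorous results include the hydrodynamic limit on a fixed time interval [10], as well as the stability of energy minimizers and the center-of-mass instability [11]. To our knowledge, it has not been proved that a ripple grows to finite amplitude in the GP equation. The difficulty is that the Thomas-Fermi approximation fails at the edge of the cloud, while the growth time diverges as the seed becomes small.

In this paper we prove this growth for the protocol of Refs. [4,5], starting from the exact ground state with a small phase perturbation, and show that it occurs at arbitrarily small ellipticity. Section II introduces the equations and an energy identity. In Sec. III we state the result and treat the linear ripples. Section IV carries them to finite amplitude and compares with earlier numerics. Section V concludes.

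## II. Equations and method

Let $\mu$ be the initial chemical potential. We measure time in units of $\omega^{-1}$, length in units of $(\mu/m\omega^2)^{1/2}$, and density in units of the central Thomas-Fermi density. The coupling then enters only through $h=\hbar\omega/\mu$, and strong coupling means $h\to0$. In the rotating frame, with $\mathbf r^\perp=(-y,x)$,

$$
ih\,\partial_t\psi=-\tfrac{h^2}{2}\nabla^2\psi+V\psi+|\psi|^2\psi+ih\Omega\,\mathbf r^\perp\!\cdot\nabla\psi,\qquad
V=\tfrac12\left[(1+\epsilon)x^2+(1-\epsilon)y^2\right]. \tag{1}
$$

For data with $\psi,\nabla\psi,r\psi\in L^2$ the solution is global and conserves its norm. Smooth, rapidly decaying data keep these properties [12], which justifies the integrations by parts below.

The Thomas-Fermi equations for the phase $S/h$ and the density $P_+$ are

$$
\partial_tS+\tfrac12|\nabla S|^2-\Omega\,\mathbf r^\perp\!\cdot\nabla S+V+P=0, \tag{2}
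$$

$$
\partial_tP+\nabla\cdot(P\mathbf u)=0,\qquad \mathbf u=\nabla S-\Omega\mathbf r^\perp . \tag{3}
$$

Here $P_\pm=\max(\pm P,0)$, and $P$ is continued to negative values outside the cloud.

We compare Eq. (1) with hydrodynamics by the modulated-energy method [13,14]. Take any real $S$, smooth in space and quadratic outside a bounded set. *Define* $P$ by Eq. (2), and let $R=\partial_tP+\nabla\cdot(P\mathbf u)$ be the error in Eq. (3). With $\rho=|\psi|^2$ and $\phi=\psi e^{-iS/h}$, put

$$
H=\int\left(\tfrac{h^2}{2}|\nabla\phi|^2+e\right),\qquad e=\tfrac12(\rho-P_+)^2+P_-\rho\ \ge0 . \tag{4}
$$

Then

$$
\dot H=-h^2\!\int\partial_i\partial_jS\;\mathrm{Re}\,(\partial_i\bar\phi\,\partial_j\phi)+\frac{h^2}{4}\!\int\rho\,\nabla^4S-\int e\,\nabla^2S-\int R\,(\rho-P_+). \tag{5}
$$

To see this, write Eq. (1) as

$$
ih\left(\partial_t+\mathbf u\cdot\nabla+\tfrac12\nabla^2S\right)\phi=-\tfrac{h^2}{2}\nabla^2\phi+(\rho-P)\phi .
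$$

The right-hand side is $\delta H/\delta\bar\phi$ and does not change $H$. The transport on the left changes the gradient energy by the first two terms of Eq. (5). The three parts of $e=\frac12\rho^2-P\rho+\frac12P_+^2$ contribute

$$
-\tfrac12\int\rho^2\nabla^2S,\qquad \int\rho\,(P\nabla^2S-R),\qquad \int P_+\left(R-\tfrac12P_+\nabla^2S\right),
$$

which add up to the last two terms. The identity requires no description of the boundary layer.

The ground state $\psi_h\ge0$ of the circular trap minimizes $H$ for $S=-t$ and $P=1-r^2/2$. The trial function $P_+(P_++h)^{-1/2}$ has density within $h$ of $P_+$, and its squared gradient is at most $|\nabla P|^2/(P_++h)$. Hence, for small $h$,

$$
H[\psi_h]\le Ch^2\ln(1/h), \tag{6}
$$

and in particular $\int\psi_h^2\le C$.

The Landau criterion suggests what to expect. Thomas-Fermi surface modes have frequencies $\omega_l=\sqrt l$ [15], so $\inf_l\omega_l/l=0$, and some modes have negative energy at every $\Omega>0$. An elliptical trap drives only $l=2$ directly, but it can create the other modes in pairs.

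## III. Ripples in a rotating anisotropic potential

We keep $\Omega$ fixed and take $\epsilon=0$ for $t\le0$ and $\epsilon=\epsilon_ft/T$ for $0\le t\le T$. The stationary solutions of Eqs. (2) and (3) are [6]

$$
\bar S=-\Omega\delta\,xy-\bar P_ct,\qquad
\bar P=\bar P_c-\tfrac12W^2\left[(1+\delta)x^2+(1-\delta)y^2\right], \tag{7}
$$

where

$$
W^2=1+\Omega^2\delta^2,\qquad \epsilon=\delta\,(1-2\Omega^2+\Omega^2\delta^2).
$$

The constant $\bar P_c$ is fixed by the particle number, and $\delta$ is the cloud deformation used in Ref. [5]. For $\Omega\ne1/\sqrt2$ a smooth branch $\delta(\epsilon)$ starts at $\delta(0)=0$.

Earlier work regards the beginning of this branch as safe. The barrier model of Ref. [16], as discussed in Ref. [5], allows no vortex entry under an adiabatic ramp. Reference [8] finds no instability on the branch followed above the resonance. Below the resonance it attributes the instability to odd modes, which require the symmetry $\mathbf r\to-\mathbf r$ to be broken.

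We perturb the ground state once, at a time $t_0\in[-1,0]$, by a phase kick

$$
\psi\to\psi\,e^{i\eta\chi p/h}. \tag{8}
$$

Here $p$ is a real homogeneous polynomial of degree $n$ with unit coefficient norm, and $\chi$ is a fixed smooth radial cutoff equal to 1 for $r\le4$. The kick changes the velocity by $O(\eta)$ and, for even $n$, preserves the twofold symmetry. Let $D$ be the disc $r\le1$, which lies inside the cloud.

**Theorem.** *Let $0<\Omega<1$ and $\Omega\ne1/\sqrt2$. There is $\epsilon_1(\Omega)>0$ such that for every $0<\epsilon_f\le\epsilon_1$ there are positive constants $c,C,\kappa,\Gamma,T_0$ and an even degree $n$ with the following properties. Let $T\ge T_0$ and $h\le e^{-\Gamma T}$.*

*(a) If $0\le\eta\le e^{-\Gamma T}$, the solution of Eq. (1) follows the ellipse:*

$$
\|\rho(t)-\bar P_+(\epsilon(t))\|_{L^2}\le C/T\qquad(0\le t\le T).
$$

*(b) There are $p$, $t_0$, a time $t_*\le T$ and an amplitude $0<\eta_T\le e^{-\kappa T}$, all independent of $h$, such that for at least half (in measure) of the amplitudes $0\le\eta\le\eta_T$,*

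$$
\min_{\deg q\le2}\|\rho(t_*)-q\|_{L^2(D)}\ge c .
$$

The minimum in (b) runs over all quadratic polynomials. The cloud therefore differs from every displaced, rotated or oscillating Thomas-Fermi ellipse. Since any linear ramp begins with a ramp to a smaller ellipticity, (b) holds for every $\epsilon_f>0$.

With $T=\Gamma^{-1}\ln(1/h)$, a kick of size at most $(\hbar\omega/\mu)^{\kappa/\Gamma}$ has an effect that stays finite as $\mu\to\infty$. In this sense the critical ellipticity is zero. Part (a) shows that an exponential scale in $T$ is the correct one for the seed.

In the proof, $c$ and $C$ may change from line to line. They may depend on $\Omega$ and $\epsilon_f$, but never on $T$, $h$ or $\eta$.

*Polynomial modes.* Let $(S^0,P^0)$ be any solution of Eqs. (2) and (3) made of even quadratic polynomials. The linearized equations are

$$
\partial_tS_1+\mathbf u^0\!\cdot\nabla S_1+P_1=0,\qquad
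\partial_tP_1+\nabla\cdot(P_1\mathbf u^0+P^0\nabla S_1)=0. \tag{9}
$$

They do not raise the degree of a polynomial [7]. The leading homogeneous parts, of degree $n$, therefore obey a closed system of $2n+2$ equations. We call its matrix $M_n(t)$, or $\bar M_n(\epsilon)$ for the state (7).

Rescale the axes so that $\bar P=\bar P_c(1-|z|^2)$ with $z=X+iY$. Then

$$
\bar{\mathbf u}\cdot\nabla=-iWsL,\qquad
L=-i(X\partial_Y-Y\partial_X),\qquad
s^2=\frac{\Omega^2(1-\delta^2)}{1+\Omega^2\delta^2}.
$$

On leading parts, $-\nabla\cdot\bar P\nabla$ acts as $W^2K$, where

$$
K=\partial_z|z|^2\partial_{\bar z}+\partial_{\bar z}|z|^2\partial_z+\delta\left(\partial_z|z|^2\partial_z+\partial_{\bar z}|z|^2\partial_{\bar z}\right).
$$

For $f_j=z^j\bar z^{\,n-j}$ and $c_j=j(n+1-j)$ this gives $Lf_j=(2j-n)f_j$ and

$$
Kf_j=(c_j+c_{j+1})f_j+\delta j^2f_{j-1}+\delta(n-j)^2f_{j+1}. \tag{10}
$$

A $\delta$-independent rescaling of the $f_j$ makes $K$ symmetric, with off-diagonal entries $\delta c_j$. It is positive definite for $n\ge1$ and $|\delta|<1$, by diagonal dominance. The eigenvalues of $\bar M_n$ are $W\Lambda$, where

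$$
D_n(\Lambda)\equiv\det\left[K+(\Lambda-isL)^2\right]=0. \tag{11}
$$

We write $J_n=K-s^2L^2$.

*Degrees up to two are stable.* In the time unit $1/W$ the mode equation is $\ddot S_1-2isL\dot S_1+J_nS_1=0$. It conserves $|\dot S_1|^2+\langle S_1,J_nS_1\rangle$. The matrix $J_1$ has eigenvalues $1-s^2\pm\delta$, and $J_2$ is positive exactly when $2s^2<1-\delta^2$. Below the quadrupole frequency, both are therefore positive for all $|\delta|<1$.

Above the quadrupole frequency, $J_1$ is positive for small $\delta$. At $\delta=0$ the roots of $D_2$ are $\pm2i$ and $\pm i(2\Omega\pm\sqrt2)$, which are distinct and nonzero. They stay on the imaginary axis for small $\delta$, because $D_2$ is real there.

In both cases, for small $\epsilon$, the matrices $\bar M_0,\bar M_1,\bar M_2$ have purely imaginary spectra. Moreover $\bar M_2$ is invertible, and its flow conserves a Euclidean norm $\|\cdot\|_\epsilon$ that depends smoothly on $\epsilon$.

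*The hydrodynamic cloud is adiabatic.* From now on $(S^0,P^0)$ is the quadratic solution equal to $(-t,\,1-r^2/2)$ for $t\le0$. Its six second-order coefficients $\mathbf b$ obey a closed polynomial differential equation, whose linearization at the stationary value $\bar{\mathbf b}(\epsilon)$ is $\bar M_2$. Put $v=\epsilon_f/T$ and

$$
\mathbf d=\mathbf b-\bar{\mathbf b}-v\,\bar M_2^{-1}\frac{d\bar{\mathbf b}}{d\epsilon}.
$$

Then $\mathbf d(0)=O(v)$ and $\dot{\mathbf d}=\bar M_2\mathbf d+O(|\mathbf d|^2+v^2)$. The ratio $\zeta=\|\mathbf d\|_\epsilon/v$ thus satisfies $\zeta(0)\le C$ and $d\zeta/d\epsilon\le C(1+\zeta)^2$. It stays bounded up to some $\epsilon_1>0$ independent of $T$, so

$$
\mathbf b(t)=\bar{\mathbf b}(\epsilon(t))+O(1/T). \tag{12}
$$

The central density obeys the same estimate, by number conservation. We decrease $\epsilon_1$ so that, for large $T$, $P^0\ge1/4$ on $D$ and $P^0\le-1$ for $r\ge3$.

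We shall use a standard fact about slowly varying systems. Suppose $M(t)=\bar M(\epsilon(t))+O(1/T)$, where the continuous family $\bar M(\epsilon)$ has purely imaginary spectrum. Then for any $\kappa>0$ and all large $T$, the propagator satisfies

$$
\|U(t,t')\|\le Ce^{\kappa(t-t')/2},\qquad t\ge t'. \tag{13}
$$

Indeed, Cauchy's formula on a fixed contour gives $\|e^{\ell\bar M}\|\le Ce^{\kappa\ell/4}$ uniformly in $\epsilon$. Fix $\ell$ so that this is below $\frac12e^{\kappa\ell/2}$. For large $T$, the propagator over any window of length $\ell$ differs from the frozen one by less than $\frac12$. Multiplying the windows gives Eq. (13).

*Every ramp meets an unstable mode.* The reflection $j\to n-j$ preserves $K$ and reverses $L$, so $D_n$ is real for real $\Lambda$. It tends to $+\infty$ as $\Lambda\to\infty$. Hence $\det J_n<0$ implies a real positive eigenvalue of $\bar M_n$.

Put $\xi=2j/n-1$. Up to $O(1/n)$, the matrix $n^{-2}J_n$ has diagonal entries $\frac12(1-\xi^2)-s^2\xi^2$ and off-diagonal entries $\frac14\delta(1-\xi^2)$. Summing over closed walks, as in Ref. [17], shows that its spectral moments converge to those of

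$$
\tfrac12(1-\xi^2)(1+\delta\cos k)-s^2\xi^2,
$$

with $\xi$ uniform on $[-1,1]$ and $k$ uniform on $[0,\pi]$. This bounded variable vanishes only on a null set. The fraction of negative eigenvalues of $J_n$ therefore tends to

$$
F(\delta)=1-\frac1\pi\int_0^\pi\left(\frac{1+\delta\cos k}{1+\delta\cos k+2s^2(\delta)}\right)^{1/2}dk .
$$

The function $F$ is real analytic on $(-1,1)$. It is positive at $\delta=0$ and tends to zero as $\delta\to1$, where $s\to0$. It is therefore not constant on any interval.

Choose two ellipticities in $(0,\epsilon_f)$ at which $F$ differs, and take a large even $n$. Between them, arbitrarily many of the ordered eigenvalues $\lambda_1<\lambda_2<\cdots$ of $J_n$ change sign. These eigenvalues are continuous. They are also simple, since $J_n$ is symmetric and tridiagonal with nonzero off-diagonal entries.

Pick an odd $i$ such that $\lambda_i$ and $\lambda_{i+1}$ are both negative at one end and both positive at the other. At some intermediate $\epsilon_*$ their sum vanishes, so $\lambda_i<0<\lambda_{i+1}$ and $\det J_n<0$. Thus $\bar M_n(\epsilon_*)$ has an eigenvalue $\gamma>0$. We fix this $n$.

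*The linear gain is exponential.* Choose $0<\gamma'<\gamma$ such that no two eigenvalues of $G=\bar M_n(\epsilon_*)-\gamma'$ sum to zero. The Lyapunov equation $G^TB+BG=I$ then has a symmetric solution $B$, whose quadratic form is positive on the unstable eigenvector.

By Eq. (12), $M_n(t)$ is close to $\bar M_n(\epsilon_*)$ on an interval $[t_1,t_2]$ of length proportional to $T$. On this interval every solution $w$ obeys

$$
\frac{d}{dt}\langle w,Bw\rangle\ge2\gamma'\langle w,Bw\rangle .
$$

The propagator of $M_n$ therefore satisfies $\|U_n(t_2,t_1)\|\ge e^{cT}$ for large $T$.

The trace of $M_n$ is a multiple of $\nabla^2S^0=O(1/T)$. Hence $|\det U_n|$ is bounded above and below, and $\|U_n(t_1,0)^{-1}\|\le C\|U_n(t_1,0)\|^{2n+1}$. Since $U_n(t_2,t_1)=U_n(t_2,0)U_n(t_1,0)^{-1}$, it follows that $\max_t\|U_n(t,0)\|\ge e^{cT}$ with a smaller $c$.

The kick (8) produces at $t=0$ the leading part $e^{-t_0\bar M_n(0)}(p,0)$. The span of these vectors contains every $(p,0)$. Differentiating in $t_0$ shows that it also contains a vector with density component $Kp$. As $K$ is invertible, the span is the whole space, and we fix a basis of kicks. For each large $T$, one of them is amplified by at least $ce^{cT}$.

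This growth must appear in the density. The phase obeys a transport equation with source $P_1$, and the frozen transport operator has imaginary spectrum, so Eq. (13) applies to it with an arbitrarily small rate. Let a prime denote the part of a polynomial of degree three and higher, and let $|\cdot|$ be the Euclidean norm of its coefficients. We conclude that there is $\kappa>0$ such that, for each large $T$, some kick gives

$$
\max_{t\le T}|P_1'(t)|\ge e^{2\kappa T}. \tag{14}
$$

## IV. Growth of the ripples to finite amplitude

Let $\alpha$ be a $T$-independent bound on the Hessian of $S^0$, and put $\Gamma=\alpha+2$.

Part (a) follows by taking $S=S^0$ in Eq. (5). Then $R=0$ and $\nabla^4S=0$, so $\dot H\le2\alpha H$. After the kick, $H\le C[h^2\ln(1/h)+\eta^2]$. For $h,\eta\le e^{-\Gamma T}$ we obtain $\|\rho-P^0_+\|_{L^2}\le Ce^{-T}$, and Eq. (12) completes the proof.

For part (b), the rate $\alpha$ at which errors may grow can be far larger than $\kappa$. We overcome this with an approximate solution of high order, following Grenier [18]. Two features are specific to the present problem. All terms of the expansion are polynomials, so the moving edge of the cloud causes no loss of regularity. Also, the observation time is chosen so that we need not know which mode grows fastest.

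*The expansion.* Fix $N\ge2$ with $N\kappa\ge\alpha+1$. Inserting a power series in $\eta$ into Eqs. (2) and (3) gives

$$
\begin{aligned}
\partial_tS_k+\mathbf u^0\!\cdot\nabla S_k+P_k&=-\tfrac12\sum_{j+l=k}\nabla S_j\cdot\nabla S_l,\\
\partial_tP_k+\nabla\cdot(P_k\mathbf u^0+P^0\nabla S_k)&=-\sum_{j+l=k}\nabla\cdot(P_j\nabla S_l),
\end{aligned} \tag{15}
$$

where $j,l\ge1$. At $t_0$ we take $S_1=p$, with the kick of Eq. (14), and let all other terms vanish. By induction, $S_k$ and $P_k$ are polynomials of degree at most $k(n-2)+2$. For $k\le N$, Eqs. (15) are thus a finite system of ordinary differential equations.

*The observation time.* Define

$$
a(t)=\max_{1\le k\le N}|P_k'(t)|^{1/k},
$$

and let $t_*$ maximize $a(t)e^{-\kappa t}$ on $[t_0,T]$. Put $a_*=a(t_*)$ and $\bar a(t)=a_*e^{-\kappa(t_*-t)}$. By this choice and Eq. (14),

$$
|P_k'(t)|\le\bar a(t)^k,\qquad \bar a(t)\ge e^{\kappa(T+t)}\qquad(t_0\le t\le t_*). \tag{16}
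$$

Now regard Eqs. (15) as equations for $S_k$ and $P_k-P_k'$, with $P_k'$ as a source. Their matrix is block triangular in the degree. The diagonal blocks are $M_0$, $M_1$, $M_2$, and the transport operator $-\mathbf u^0\cdot\nabla$ on each degree above two. All of these have imaginary frozen spectra, so Eq. (13) applies. Duhamel's formula and induction on $k$ give

$$
|S_k(t)|+|P_k(t)|\le C\,\bar a(t)^k\qquad(t_0\le t\le t_*). \tag{17}
$$

For $k=1$, the initial value is covered by the second inequality in Eq. (16). By Eqs. (15), the same bound holds for $\dot S_k$, $\dot P_k$ and $\ddot S_k$.

*Comparison with the GP solution.* Write $\eta=\theta/a_*$ with $0\le\theta\le\theta_0$, where $\theta_0$ is a small constant to be chosen. By Eq. (17), the term of order $k$ is $O(\beta^k)$, where $\beta(t)=\theta e^{-\kappa(t_*-t)}$. In Eqs. (4) and (5) we use

$$
S=S^0+\chi\sum_{k=1}^N\eta^kS_k .
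$$

For $r\le3$, Eqs. (15) cancel all orders up to $N$, so

$$
P=P^0+\sum_{k=1}^N\eta^kP_k+O(\beta^{N+1}),\qquad R=O(\beta^{N+1}). \tag{18}
$$

This region contributes at most $C\beta^{N+1}\sqrt H$ to the last term of Eq. (5).

For $r>3$, both $P-P^0$ and $R$ are $O(\beta)$ and have bounded support. For small $\theta_0$ we have $P\le-\frac12$ there. Hence $|R(\rho-P_+)|\le C\beta P_-\rho$, and the contribution is at most $C\beta H$.

Finally, the Hessian of $S$ is bounded by $\alpha+C\beta$, and $|\nabla^4S|\le C\beta$. For small $\theta_0$, Eq. (5) therefore yields

$$
\dot H\le(2\alpha+1)H+h^2+C\beta^{N+1}\sqrt H . \tag{19}
$$

Just after the kick, $\phi=\psi_h$. At that time $P=P^0$ for $r\le3$, because $N\ge2$, and $P_-\le2P^0_-$ elsewhere. Hence $H(t_0)\le Ch^2\ln(1/h)$ by Eq. (6). We integrate Eq. (19) for $(H+h^2)^{1/2}$ and use $(N+1)\kappa\ge\alpha+1$:

$$
\sqrt{H(t_*)}\le Ch\sqrt{\ln(1/h)}\;e^{(\alpha+1/2)T}+C\theta^{N+1}
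\le Ce^{-T}+C\theta_0^{N+1}. \tag{20}
$$

*The size of the ripple.* At $t_*$, the part of the sum in Eq. (18) of degree three and higher is

$$
Q_\theta=\sum_{k=1}^N\theta^k\,\frac{P_k'(t_*)}{a_*^k}.
$$

By the definition of $a_*$, one of the $N$ terms $P_k'(t_*)/a_*^k$ has norm one. Some spatial coefficient of $Q_\theta$ is therefore a real polynomial in $\theta$, of degree at most $N$, that has a coefficient of size at least $c$. By equivalence of norms, its maximum modulus on $[0,\theta_0]$ is at least $c\,\theta_0^N$.

The Remez inequality [19] states that a real polynomial $f$ of degree at most $N$ satisfies

$$
\max_I|f|\le\left(4|I|/|E|\right)^N\sup_E|f|
$$

for any interval $I$ and any subset $E\subset I$ of positive measure. Consequently $|Q_\theta|\ge c\,\theta_0^N$ on at least half of $[0,\theta_0]$, with $c$ independent of $\theta_0$.

On polynomials of bounded degree that have no terms below degree three, the $L^2(D)$ distance to the quadratics is a norm equivalent to $|\cdot|$. Also $P>0$ on $D$, so $\|\rho-P\|_{L^2(D)}\le\sqrt{2H}$. For the values of $\theta$ just found, Eqs. (18) and (20) give

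$$
\min_{\deg q\le2}\|\rho(t_*)-q\|_{L^2(D)}\ge c\,\theta_0^N-C\theta_0^{N+1}-Ce^{-T}.
$$

We first fix $\theta_0\le e^{-\kappa}$ small, and then take $T_0$ large, so that the right-hand side exceeds a positive constant. By Eq. (16), $\eta_T=\theta_0/a_*\le e^{-\kappa T}$. This proves the theorem. ∎

*Stationary ellipses.* The argument used only a bounded quadratic background, the stability of degrees up to two, and the gain (14). Below the quadrupole frequency, the first two hold for every stationary state (7) with $0<\delta<1$. The third holds whenever some $\bar M_n$ has a growing mode.

Every such ellipse is therefore nonlinearly unstable under the GP equation, in the sense of (b). Here $T$ is the waiting time, the discs are adapted to the cloud, and the state before the kick may be any wave function with $H\le Ch^2\ln(1/h)$. In two dimensions and below the resonance, this proves that the criterion of Ref. [7] is sufficient for breakdown at strong coupling.

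*Comparison with earlier numerics.* For the lowest degree that can be unstable, Eq. (10) gives

$$
\det J_3=9\prod_\pm\left[(1-3s^2)(7-s^2\pm4\delta)-3\delta^2\right]. \tag{21}
$$

At $\Omega=0.64$ this is negative for approximately $0.11<\epsilon<0.14$. At that frequency, Ref. [5] reports no vortices for $\epsilon=0.10$ and vortices for $\epsilon=0.17$. The agreement is only suggestive, since that simulation has $\mu\approx15\hbar\omega$ and an odd mode needs a symmetry-breaking seed.

The constants in the theorem are not explicit, and $c$ and $\kappa$ may be very small at slow rotation or small $\epsilon_f$. There is thus no conflict with a practical threshold at a given coupling, noise level and duration. The dependence on waiting time noted in Ref. [5] is consistent with the theorem. So is the finding of Ref. [9] that slower frequency ramps cause breakdown already in a narrow instability band.

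## V. Conclusions

We have proved that the zero-temperature Gross-Pitaevskii equation destroys the elliptical vortex-free state in a slowly deformed rotating trap. This happens at every rotation frequency below the quadrupole frequency, and also between it and the trap frequency, for arbitrarily small ellipticity. The perturbation needed is exponentially small in the ramp time, and it can respect the twofold symmetry of the trap. Thus the critical line found numerically in Ref. [5] is not a stability boundary of the elliptical state in the strong-coupling limit. The proof applies to the full nonlinear equation, including the quantum pressure at the edge of the cloud.

The result stops short of vortex nucleation. It follows the ripples to a finite amplitude at which the flow is still irrotational to leading order. Whether they then saturate or let vortices in, as they do in the main instability domain in simulations [8,9], is not decided here. It also remains open whether the finite-coupling corrections provide a sufficient seed without any kick.

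## References

1. M. R. Matthews *et al.*, Phys. Rev. Lett. **83**, 2498 (1999).
2. K. W. Madison, F. Chevy, W. Wohlleben, and J. Dalibard, Phys. Rev. Lett. **84**, 806 (2000).
3. C. Raman *et al.*, Phys. Rev. Lett. **87**, 210402 (2001).
4. E. Hodby, G. Hechenblaikner, S. A. Hopkins, O. M. Maragò, and C. J. Foot, Phys. Rev. Lett. **88**, 010405 (2002).
5. E. Lundh, J.-P. Martikainen, and K.-A. Suominen, Phys. Rev. A **67**, 063604 (2003); arXiv:cond-mat/0211401.
6. A. Recati, F. Zambelli, and S. Stringari, Phys. Rev. Lett. **86**, 377 (2001).
7. S. Sinha and Y. Castin, Phys. Rev. Lett. **87**, 190402 (2001).
8. N. G. Parker, R. M. W. van Bijnen, and A. M. Martin, Phys. Rev. A **73**, 061603(R) (2006); arXiv:cond-mat/0604151.
9. I. Corro, N. G. Parker, and A. M. Martin, J. Phys. B **40**, 3615 (2007); arXiv:0706.0584.
10. H. Liu and C. Sparber, arXiv:0710.3002.
11. J. Arbunich, I. Nenciu, and C. Sparber, arXiv:1809.09236.
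12. R. Carles, Commun. Math. Sci. **9**, 937 (2011); arXiv:0910.4893.
13. Y. Brenier, Commun. Partial Differ. Equ. **25**, 737 (2000).
14. F. Lin and P. Zhang, Arch. Ration. Mech. Anal. **179**, 79 (2006).
15. S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).
16. M. Krämer, L. Pitaevskii, S. Stringari, and F. Zambelli, Laser Phys. **12**, 113 (2002); arXiv:cond-mat/0106524.
17. M. Kac, W. L. Murdock, and G. Szegő, J. Rational Mech. Anal. **2**, 767 (1953).
18. E. Grenier, Commun. Pure Appl. Math. **53**, 1067 (2000).
19. P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, New York, 1995), Sec. 5.1.
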